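\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,amsopn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\im}{im}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}

\begin{abstract}
The commuting graph of $\Mat_n(\F_q)$ is connected when $n$ is composite, and is known to have diameter $4$ when $n\ge4$ is even. This paper deals with odd $n$. We show that, over every finite field, most pairs of matrices with irreducible characteristic polynomials lie at distance at least $5$. It follows that the diameter is exactly $5$ for every odd composite $n$ which is not the square of a prime.

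When $n=p^2$ for an odd prime $p$, the diameter is $5$ or $6$. We do not decide between these values, but we show that $6$ is possible only if there is a semifield of order $q^n$ whose nuclei have orders $q^p$, $q^p$ and $q$.
\end{abstract}

\title[Distances between matrices over finite fields]
{On distances in the commuting graph of a matrix algebra over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{General introduction}\label{sect:introduction}

Let $K$ be a field and let $n\ge3$. The \emph{commuting graph} of $\Mat_n(K)$ has the non-scalar matrices as its vertices, and has an edge between any two that commute. We write $\Gamma_n(q)$ for this graph when $K=\F_q$. By a result of Akbari, Bidkhori and Mohammadian \cite{ABM}, the graph $\Gamma_n(q)$ is connected if and only if $n$ is composite. The problem that we consider is to find its diameter.

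Akbari, Mohammadian, Radjavi and Raja \cite{AMRR} proved that a connected commuting graph of a matrix algebra has diameter $4$, $5$ or $6$, and they conjectured that $6$ does not occur. Shitov \cite{Shitov} disproved the conjecture over a specially constructed infinite field, and there are now counterexamples over $p$-adic fields too \cite{Morrison}.

For finite fields, the principal results are due to Dol\v{z}an, Kokol Bukov\v{s}ek, Kuzma and Oblak \cite{DKKO}. They show that the diameter is $4$ if $n$ is even, and that it is at most $5$ if $n$ is neither a prime nor the square of a prime. This leaves two possible values for most odd $n$, and three for the square of an odd prime. The lower bound $5$ was obtained for $\Gamma_9(2)$ by Dolinar, Guterman, Kuzma and Oblak \cite{DGKO}. Dol\v{z}an, Kokol Bukov\v{s}ek and Kuzma \cite{DKK} proved it when $n$ is the square of an odd prime and $q$ is sufficiently large.

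There are three further sections. In \S\ref{sect:short} we construct short paths. The upper bounds obtained there are those of \cite{AMRR} and \cite{DKKO}; we prove them in a form which identifies the only obstruction to a path of length $5$.

The main result of \S\ref{sect:long} is Theorem~\ref{thm:lower}, which gives the lower bound $5$ for every odd composite $n$, with no restriction on $q$. From this we deduce Theorem~\ref{thm:exact}, which completes the determination of the diameter for all $n$ other than squares of odd primes.

The squares of odd primes are the subject of \S\ref{sect:semifields}. Here our answer is incomplete, and the conjecture of \cite{AMRR} remains open. Theorem~\ref{thm:semifield} shows that a counterexample would give rise to a semifield of a very restricted kind.

\subsection{Background definitions}
Throughout the paper $n$ is odd and composite, and $p$ is its least prime divisor. Thus $n\ge p^2\ge 3p$.

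\subsubsection*{Distances.}
Matrices act on the left of $V=\F_q^n$. We identify $\F_q$ with the scalar matrices, and write $\Cent X$ for the centralizer in $\Mat_n(\F_q)$ of a matrix or a set of matrices $X$. The distance in $\Gamma_n(q)$ is denoted by $d$. So $d(X,Y)\le k$ if and only if there are non-scalar matrices
\[
X=X_0,\ X_1,\ \dots,\ X_k=Y,
\]
not necessarily distinct, each of which commutes with the next.

\subsubsection*{Subfields.}
By a \emph{subfield of degree $a$} we mean a subalgebra $E$ of $\Mat_n(\F_q)$ which contains the identity and is isomorphic to $\F_{q^a}$. Then $V$ is a vector space over $E$; hence $a$ divides $n$, and $\Cent E\cong\Mat_{n/a}(E)$.

A matrix $X$ is called \emph{irreducible} if its characteristic polynomial is irreducible. In this case $\Cent X=\F_q[X]$ is a subfield of degree $n$, and it contains exactly one subfield of each degree dividing $n$.

If $E$ and $E'$ are subfields then $E'E$ denotes the linear span of the products $e'e$, for $e'\in E'$ and $e\in E$.

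\subsubsection*{Semifields.}
A finite \emph{semifield} is a finite algebra with identity and without zero divisors, whose multiplication $\circ$ need not be associative. Its \emph{left nucleus} is the set of those $x$ for which
\[
x\circ(y\circ z)=(x\circ y)\circ z
\]
holds for all $y$ and $z$. The \emph{middle} and \emph{right nuclei} are defined in the same way, with $y$ and $z$ respectively in the role of $x$.

\section{Short paths}\label{sect:short}
We first show that every vertex commutes with a vertex of one of two special kinds. Proposition~\ref{prop:orthogonal} then joins any two such vertices by a path of length at most $3$, with one exception.

\begin{lemma}\label{lemma:polynomial}
Let $X$ be a non-scalar matrix. If $\F_q[X]$ is not a field, then it contains a non-zero matrix $N$ of rank at most $n/2$ such that $N^2=N$ or $N^2=0$.
\end{lemma}
\begin{proof}
If the minimum polynomial of $X$ has two distinct irreducible factors, then $\F_q[X]$ contains an idempotent $N$ other than $0$ and $I$. One of $N$ and $I-N$ has rank at most $n/2$. Otherwise the minimum polynomial is $f^k$, where $f$ is irreducible and $k\ge2$. Then $N=f(X)^{k-1}$ is non-zero and $N^2=0$, so that $\im N\subseteq\ker N$.
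\end{proof}

\begin{definition}
A matrix is \emph{small} if it is non-zero and has rank at most $n/2$. It is \emph{reduced} if it is small, or if it generates a subfield of degree $p$.
\end{definition}

\begin{lemma}\label{lemma:reduced}
Every non-scalar matrix commutes with a reduced matrix. Every reduced matrix commutes with a non-zero matrix of rank at most $p$.
\end{lemma}
\begin{proof}
Let $X$ be non-scalar. By Lemma~\ref{lemma:polynomial} we may suppose that $\F_q[X]$ is a field. As a vector space over this field, $V$ is isomorphic to $\F_{q^n}$. Hence $X$ lies in a subfield of degree $n$, and it commutes with a generator of the subfield of degree $p$ inside it.

A small matrix $X$ commutes with any matrix of rank $1$ whose image lies in $\ker X$ and whose kernel contains $\im X$. A generator of a subfield $E$ of degree $p$ commutes with any $E$-linear map of rank $1$ over $E$, and such a map has rank $p$ over $\F_q$.
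\end{proof}

\begin{definition}
A subspace $S$ of $\Mat_n(\F_q)$ is \emph{transitive} if $Sv=V$ for every non-zero $v\in V$.
\end{definition}

\begin{proposition}\label{prop:orthogonal}
Let $X$ and $Y$ be reduced matrices. Then at least one of the following holds.
\begin{enumerate}
\item There are non-zero $Z\in\Cent X$ and $Z'\in\Cent Y$ such that $ZZ'=Z'Z=0$.
\item $n=p^2$, the matrices $X$ and $Y$ generate subfields $E$ and $E'$ of degree~$p$, and one of $E'E$ and $EE'$ is transitive.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that one of the matrices, say $Y$, is small. By Lemma~\ref{lemma:reduced} there is a non-zero $Z\in\Cent X$ of rank at most $p$. Since $n/2+p<n$, we have
\[
\ker Y\cap\ker Z\neq0\qquad\text{and}\qquad \im Y+\im Z\neq V.
\]
Let $Z'$ be a matrix of rank $1$ whose image lies in the first of these subspaces, and whose kernel contains the second. The products of $Z'$ with $Y$ and with $Z$ vanish in either order, and so (1) holds.

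Now suppose that $X$ and $Y$ generate subfields $E$ and $E'$ of degree $p$. The spaces $E'E$ and $EE'$ have dimension at most $p^2$, so if either is transitive then $n=p^2$ and (2) holds. If neither is transitive, choose non-zero vectors $v$ and $v'$ such that $E'Ev\neq V$ and $EE'v'\neq V$.

Since $EE'v'$ is a proper $E$-subspace of $V$, there is an $E$-linear map $Z$ with image $Ev$ which vanishes on it. In the same way there is an $E'$-linear map $Z'$ with image $E'v'$ which vanishes on $E'Ev$. The image of each map lies in the kernel of the other, and so (1) holds.
\end{proof}

\begin{theorem}\label{thm:upper}
The diameter of $\Gamma_n(q)$ is at most $6$. If it is $6$, then $n=p^2$, and there are subfields $E$ and $E'$ of degree $p$ such that $E'E$ is transitive and $\Cent E\cap\Cent E'=\F_q$.
\end{theorem}
\begin{proof}
Let $X$ and $Y$ be vertices, and choose reduced matrices $X_1\in\Cent X$ and $Y_1\in\Cent Y$. Suppose that part (1) of Proposition~\ref{prop:orthogonal} holds for $X_1$ and $Y_1$. The matrices $Z$ and $Z'$ are singular and non-zero, and hence non-scalar. The sequence $X,X_1,Z,Z',Y_1,Y$ now shows that $d(X,Y)\le5$.

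Part (1) always holds when one of the two matrices is small. In any case $X_1$ commutes with a small matrix $X_2$, by Lemma~\ref{lemma:reduced}. So $d(X_2,Y_1)\le3$, and $d(X,Y)\le6$.

If $d(X,Y)=6$ then part (2) holds for $X_1$ and $Y_1$, and we may name the two subfields so that $E'E$ is transitive. A non-scalar matrix $W$ centralizing both of them would give the sequence $X,X_1,W,Y_1,Y$, and so no such matrix exists.
\end{proof}

\section{Matrices at distance at least five}\label{sect:long}
In \S\ref{subsec:obstructions} we show that two irreducible matrices can be within distance $4$ only if two subfields of prime degree share either an invariant subspace, or a commuting subfield. In \S\ref{subsec:counting} we bound the probability of each event when one of the subfields is conjugated at random. These bounds are combined in \S\ref{subsec:diameter}.

\subsection{Paths of length four}\label{subsec:obstructions}
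For each prime $\ell$ dividing $n$, we fix a monic irreducible polynomial $f_\ell\in\F_q[x]$ of degree $\ell$.

\begin{proposition}\label{prop:four}
Let $X$ and $Y$ be irreducible matrices with $d(X,Y)\le4$. There are subfields $E\subseteq\F_q[X]$ and $E'\subseteq\F_q[Y]$, each of prime degree, for which one of the following holds.
\begin{enumerate}
\item Some subspace of $V$, other than $0$ and $V$, is invariant under both $E$ and $E'$.
\item For some prime $\ell$ dividing $n$, there is a matrix in $\Cent E\cap\Cent E'$ with minimum polynomial $f_\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X,X_1,W,Y_1,Y$ be non-scalar matrices, each commuting with the next. Since $X_1\in\Cent X=\F_q[X]$, the algebra $\F_q[X_1]$ is a field properly containing $\F_q$. It therefore contains a subfield $E$ of prime degree. Likewise $\F_q[Y_1]$ contains a subfield $E'$ of prime degree. Every element of $\F_q[W]$ centralizes both $E$ and $E'$.

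If $\F_q[W]$ is not a field then it contains a small matrix, whose kernel is a subspace as in (1). Otherwise $\F_q[W]$ contains a subfield of some prime degree $\ell$. This subfield contains a root of $f_\ell$, and so (2) holds.
\end{proof}

\subsection{Counting subspaces and subfields}\label{subsec:counting}
For a prime power $Q$ let $\gamma(Q)=\prod_{i\ge1}(1-Q^{-i})$. The usual product formulae give
\begin{gather}
\gamma(Q)Q^{m^2}\le|\GL_m(\F_Q)|\le Q^{m^2},\label{eq:GL}\\
Q^{k(m-k)}\le\gauss{m}{k}{Q}\le\gamma(Q)^{-1}Q^{k(m-k)},\label{eq:gauss}
\end{gather}
where the Gaussian coefficient counts the $k$-dimensional subspaces of $\F_Q^m$.

We have $\gamma(Q)\ge1-1/(Q-1)$, and so $\gamma(Q)\ge6/7$ when $Q\ge8$. For every $Q$ we have
\[
\gamma(Q)\ge\gamma(2)\ge\tfrac12\Bigl(1-\sum_{i\ge2}2^{-i}\Bigr)=\tfrac14.
\]

In this subsection $E$ and $E'$ are subfields of prime degrees $a$ and $b$, and $g$ is a uniformly random element of $\GL_n(\F_q)$. Since $n$ is odd, $a$ and $b$ are at least~$3$. Hence $q^a\ge8$ and $q^b\ge8$, and
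\begin{equation}\label{eq:third}
1-\frac1a-\frac1b\ge\frac13.
\end{equation}

\begin{proposition}\label{prop:subspaces}
The probability that $E$ and $gE'g^{-1}$ have a common invariant subspace, other than $0$ and $V$, is at most $\frac12nq^{3-n}$.
\end{proposition}
\begin{proof}
The dimension $r$ of such a subspace is divisible by $a$ and by $b$, and so is $n-r$. Thus there are fewer than $n/3$ possible values of $r$, and each satisfies $r(n-r)\ge3(n-3)$.

The invariant subspaces of $gE'g^{-1}$ are the images under $g$ of those of $E'$, and $\GL_n(\F_q)$ is transitive on the subspaces of dimension $r$. So the expected number of common invariant subspaces of this dimension is
\[
\gauss{n/a}{r/a}{q^a}\gauss{n/b}{r/b}{q^b}\bigg/\gauss{n}{r}{q}.
\]
By \eqref{eq:gauss} and \eqref{eq:third} this is at most
\[
\Bigl(\frac76\Bigr)^2q^{-r(n-r)(1-1/a-1/b)}\le\frac{49}{36}\,q^{3-n}.
\]
The result follows on summing over $r$.
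\end{proof}

The second count requires a little more care, since a similarity class of $\Mat_n(\F_q)$ may meet $\Cent E$ in several classes of that algebra.

\begin{lemma}\label{lemma:class}
Let $\ell$ be a prime dividing $n$, and let $s=n^2(1-1/\ell)$. At most $2^{n/3+2}q^{s/a}$ matrices in $\Cent E$ have minimum polynomial $f_\ell$.
\end{lemma}
\begin{proof}
Let $Q=q^a$ and $m=n/a$, so that $q^{s/a}=Q^{m^2(1-1/\ell)}$. We must count the solutions of $f_\ell(W)=0$ in $\Mat_m(\F_Q)$.

If $\ell\neq a$ then $f_\ell$ is irreducible over $\F_Q$. The solutions, if there are any, form a single similarity class, of size
\[
\frac{|\GL_m(\F_Q)|}{|\GL_{m/\ell}(\F_{Q^\ell})|}\le\frac76\,Q^{m^2(1-1/\ell)}.
\]

If $\ell=a$ then $f_\ell$ has $a$ distinct roots in $\F_Q$. Every solution is diagonalizable, and its class is determined by the multiplicities $m_1,\dots,m_a$ of these roots as eigenvalues. The number of classes is therefore
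\[
\binom{m+a-1}{a-1}\le2^{m+a-2}.
\]
We have $\sum_im_i^2\ge m^2/a$, and $\gamma(Q)^a\ge1-a/(2^a-1)\ge4/7$. So by \eqref{eq:GL} each class has size
\[
\frac{|\GL_m(\F_Q)|}{\prod_i|\GL_{m_i}(\F_Q)|}\le\frac74\,Q^{m^2(1-1/a)}.
\]
Hence there are at most $2^{m+a-1}q^{s/a}$ solutions. Finally, since $n$ is odd and composite, we have $(m-3)(a-3)\ge0$; this gives $m+a-1\le n/3+2$.
\end{proof}

\begin{proposition}\label{prop:subfields}
Let $\ell$ be a prime dividing $n$. The probability that some matrix with minimum polynomial $f_\ell$ centralizes both $E$ and $gE'g^{-1}$ is at most $q^{3-n}$.
\end{proposition}
\begin{proof}
Let $s$ be as in Lemma~\ref{lemma:class}; since $\ell\ge3$ we have $s\ge2n^2/3$. The matrices with minimum polynomial $f_\ell$ form one similarity class $C$ of $\Mat_n(\F_q)$, and
\[
|C|=\frac{|\GL_n(\F_q)|}{|\GL_{n/\ell}(\F_{q^\ell})|}\ge\frac{q^s}{4}.
\]
By Lemma~\ref{lemma:class} and \eqref{eq:third}, the expected number of elements of $C$ which centralize both subfields is
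\[
\frac{|C\cap\Cent E|\,|C\cap\Cent E'|}{|C|}\le2^{2n/3+6}q^{-s/3}\le q^{2n/3+6-2n^2/9}.
\]
The last exponent is equal to $3-n-(n-9)(2n+3)/9$, and $n\ge9$.
\end{proof}

\subsection{The diameter}\label{subsec:diameter}

\begin{theorem}\label{thm:lower}
Let $n$ be odd and composite, let $q$ be any prime power, and let $X$ and $Y$ be irreducible matrices in $\Mat_n(\F_q)$. The proportion of the conjugates $Y'$ of $Y$ for which $d(X,Y')\le4$ is at most
\[
\tfrac13n^2q^{3-n}\le\tfrac{27}{64}.
\]
In particular, the diameter of $\Gamma_n(q)$ is at least $5$.
\end{theorem}
\begin{proof}
Let $\omega$ be the number of primes dividing $n$, and let $Y'=gYg^{-1}$ for a uniformly random $g$. Each of $\F_q[X]$ and $\F_q[Y]$ has exactly $\omega$ subfields of prime degree. By Propositions~\ref{prop:four}, \ref{prop:subspaces} and~\ref{prop:subfields}, the probability that $d(X,Y')\le4$ is at most
\[
\omega^2\bigl(\tfrac12n+\omega\bigr)q^{3-n}.
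\]
Since $n$ is odd we have $n\ge3\cdot5^{\omega-1}\ge3\omega^2$, and also $\omega\le n/2$. This gives the first bound. For $n\ge9$ and $q\ge2$, the quantity $\frac13n^2q^{3-n}$ is greatest when $n=9$ and $q=2$. The last statement follows because irreducible matrices exist for all $n$ and $q$.
\end{proof}

\begin{remark}
The inequality \eqref{eq:third} is the essential use of the parity of $n$. When $a=b=2$ its left-hand side vanishes and the estimates give nothing, as they must in view of \cite{DKKO}.
\end{remark}

Our main result is now immediate from Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\begin{theorem}\label{thm:exact}
If $n$ is odd and composite, and is not the square of a prime, then $\Gamma_n(q)$ has diameter $5$ for every prime power $q$.
\end{theorem}

The commuting graph of the group $\GL_n(\F_q)$ is the subgraph of $\Gamma_n(q)$ induced on the invertible vertices. Giudici and Pope \cite{GP} showed that its diameter lies between $4$ and $6$ whenever it is connected.

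\begin{corollary}
Let $n$ be as in Theorem~\ref{thm:exact}, and let $q>2$. Then the commuting graph of $\GL_n(\F_q)$ has diameter $5$.
\end{corollary}
\begin{proof}
Irreducible matrices are invertible, so the lower bound follows from Theorem~\ref{thm:lower}.

For the upper bound, we observe that $\F_q[Z]$ contains an invertible non-scalar matrix whenever $Z$ is non-scalar. This is clear if $\F_q[Z]$ is a field. Otherwise we take $I+\lambda N$, where $N$ is given by Lemma~\ref{lemma:polynomial} and $\lambda\in\F_q\setminus\{0,-1\}$. Replacing each interior vertex of a path in $\Gamma_n(q)$ by such a polynomial in it, we obtain a sequence of invertible vertices in which consecutive terms still commute.
\end{proof}

\section{Squares of primes and semifields}\label{sect:semifields}
In this section $n=p^2$. We show that the configuration described in Theorem~\ref{thm:upper} determines a semifield, and we find its nuclei. We then give an example in which $E'E$ is transitive, and conclude by summarizing what is now known about the diameter.

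\begin{theorem}\label{thm:semifield}
Let $p$ be an odd prime. If $\Gamma_{p^2}(q)$ has diameter $6$, then there is a semifield of order $q^{p^2}$ whose left and middle nuclei have order $q^p$, and whose right nucleus has order $q$.
\end{theorem}
\begin{proof}
Let $E$ and $E'$ be as in Theorem~\ref{thm:upper}, and let $S=E'E$. Then $S$ contains both subfields, and so $\Cent S=\F_q$.

Since $S$ is transitive and $\dim S\le p^2$, evaluation at any non-zero vector is a bijection from $S$ to $V$. In particular, every non-zero element of $S$ is invertible. Fix a non-zero $u\in V$, and for $x\in V$ let $s_x$ be the element of $S$ such that $s_xu=x$. The product $x\circ y=s_xy$ makes $V$ into a semifield with identity $u$.

The associative law holds for $x$, $y$ and all $z$ if and only if $s_xs_y=s_{x\circ y}$. Since $s_xs_yu=x\circ y$, this is the case if and only if $s_xs_y\in S$. The left and middle nuclei are therefore in bijection with
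\[
L=\{s\in S\mid sS\subseteq S\}\qquad\text{and}\qquad M=\{s\in S\mid Ss\subseteq S\}
\]
respectively. These are finite associative algebras without zero divisors, and so they are subfields. Moreover $E'\subseteq L$ and $E\subseteq M$, so each has degree $p$ or $p^2$. If either had degree $p^2$ then $S$ would be a field, contradicting $\Cent S=\F_q$. Hence $L=E'$ and $M=E$.

Finally, $z$ lies in the right nucleus if and only if the linear map $y\mapsto y\circ z$ commutes with every $s_x$. Conversely, if $c\in\Cent S$, then $cy=cs_yu=y\circ(cu)$ for all $y$. So the right nucleus is in bijection with $\Cent S$, and has order $q$.
\end{proof}

Part (2) of Proposition~\ref{prop:orthogonal} does occur, over every finite field. The following example uses the well-known construction of semifields from skew polynomial rings, which goes back to Petit \cite{Petit}.

\begin{example}
Let $E$ and $K$ be two copies of $\F_{q^p}$, and take $V=E\otimes_{\F_q}K$, with both fields acting by multiplication. Let $\sigma$ generate the Galois group of $E$, let $c$ generate $K^\times$, and let $t=\sigma\otimes c$. Then $t^p=1\otimes c^p$, and $c^p$ generates $K$ over $\F_q$.

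An $E$-subspace invariant under $t$ is therefore an ideal of $E\otimes K$ stable under $\sigma\otimes1$, and so it is $0$ or $V$. It follows that $v,tv,\dots,t^{p-1}v$ is an $E$-basis of $V$ for every non-zero $v$. Hence the space
\[
T=E\oplus Et\oplus\dots\oplus Et^{p-1}
\]
is transitive, and its non-zero elements are invertible.

The summands of $T$ are pairwise non-isomorphic simple $E$-bimodules, and so $T=EsE$, where $s=I+t+\dots+t^{p-1}$. If $E'=s^{-1}Es$, then $E'E=s^{-1}T$ is transitive. However $K$ centralizes both $E$ and $E'$, and so these subfields do not satisfy the last condition of Theorem~\ref{thm:upper}.
\end{example}

We do not know whether a semifield with the nuclei described in Theorem~\ref{thm:semifield} exists. Nor do we claim that such a semifield would necessarily give two matrices at distance $6$.

Our last statement gathers Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:semifield} together with the result of \cite{DKKO} for even $n$.

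\begin{theorem}
Let $n$ be any composite integer, and let $q$ be a prime power.
\begin{enumerate}
\item If $n$ is even, then $\Gamma_n(q)$ has diameter $4$.
\item If $n$ is odd and is not the square of a prime, then $\Gamma_n(q)$ has diameter~$5$.
\item If $n=p^2$ for an odd prime $p$, then $\Gamma_n(q)$ has diameter $5$ or $6$. The diameter is $5$ unless there is a semifield of order $q^n$ whose nuclei have orders $q^p$, $q^p$ and $q$.
\end{enumerate}
\end{theorem}

\end{document}
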